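# Undecidability and definability in the logic of factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first-order logic of finite words compared by the factor, or infix, ordering. Its $\Sigma_2$ theory turns out to be undecidable, over two letters and without constants, so the alternation-free fragment is the only decidable level. In fact, $\Sigma_2$ formulae with constants and bounded universal quantifiers define exactly the recursively enumerable relations. We also prove that two universal quantifiers suffice for undecidability, and that the logic with constants is decidable with two variables but not with three.

## 1 Introduction

A factor of a word is what remains after erasing a prefix and a suffix. For instance $bab$ is a factor of $ababb$, written $bab\preceq ababb$, whereas $aab$ is only a subsequence of it.

This paper asks which statements about words can be decided, and which relations can be defined, when $\preceq$ is the only predicate. The factor ordering is the relation tested in exact pattern matching and by the "contains" predicate of string solvers. It is also the ordering behind forbidden patterns in symbolic dynamics.

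Undecidability results for small fragments of string logics usually rely on a richer signature. Some use concatenation [6, 14], and a recent one uses prefix and suffix tests inside register automata [10].

The factor ordering alone was considered by Kuske [8], who proved that its first-order theory is undecidable. Kudinov and Selivanov [7] then showed that it defines every arithmetical relation invariant under its automorphisms. The $\Sigma_1$ theory without constants is decidable. To our knowledge, the lowest level known to be undecidable is Kuske's $\Sigma_4$, and the levels $\Sigma_2$ and $\Sigma_3$ have remained open.

Much more is known for the subsequence ordering. Karandikar and Schnoebelen [5] settled its $\Sigma_2$, two-variable and three-variable theories. Halfon et al. [4] proved that its existential theory with constants is undecidable. Baumann et al. [1] showed that, over at least three letters, existential formulae with constants define all recursively enumerable (r.e.) relations. These constructions use the deletion of letters at arbitrary positions, which the factor ordering does not provide.

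*Our contribution.* For every finite alphabet with at least two letters we prove the following.

- The $\Sigma_2$ theory without constants is undecidable, already for the prefix $\exists^*\forall\forall$.
- With constants, $\Sigma_2$ formulae whose universal quantifiers are bounded define exactly the r.e. relations. Without constants they define exactly the invariant r.e. relations. This gives a level-by-level version of the theorem of Kudinov and Selivanov.
- With constants, the three-variable theory is undecidable. The two-variable theory is decidable, even with regular predicates.

*Outline of the paper.* Section 2 fixes notation. Section 3 characterises the r.e. relations, and Section 4 removes the constants. Section 5 treats the smaller undecidable fragments, and Section 6 the two-variable fragment.

## 2 Basic notions

Throughout, $A$ is a finite alphabet containing two distinct letters $a$ and $b$, and $B=A\setminus\{a\}$. We write $u\preceq v$ when $v\in A^*uA^*$, and $u\prec v$ when moreover $u\neq v$. The set of factors of a word or language $L$ is $\mathrm{Fac}(L)$.

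When $u\preceq v$ and $|v|=|u|+1$, we write $u\lessdot v$ and call $u$ a *lower cover* of $v$. The lower covers of a nonempty word $w$ are $w^-$ and ${}^-w$, obtained by erasing its last and its first letter.

We use the terminology of [5] for three versions of first-order logic over $(A^*,\preceq)$.

- The **pure logic** has only the predicate $\preceq$, from which equality is definable.
- The **basic logic** also has a constant for each word. It is the default.
- The **extended logic** also has a unary predicate for each regular language.

The fragments $\Sigma_n$ and $\Pi_n$ are the usual ones, up to prenexing. The fragment $\mathsf{FO}^n$ allows $n$ variable names, which may be reused.

A *bounded* universal quantifier has the form $\forall y\preceq x$, where $x$ is another variable. The class $\Pi_1^b$ is generated from quantifier-free formulae by $\land$, $\lor$ and bounded universal quantifiers. The class $\Sigma_2^b\subseteq\Sigma_2$ consists of the formulae $\exists\bar x\,\theta$ with $\theta\in\Pi_1^b$. Up to equivalence it is closed under $\land$, $\lor$ and $\exists$.

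Let $G$ be the group of bijections of $A^*$ generated by letter permutations and the mirror map. Its elements preserve $\preceq$. A relation is *invariant* if it is preserved by $G$.

For comparison, we recall why the pure $\Sigma_1$ theory is decidable (cf. [8]). Given a partial order $\trianglelefteq$ on $\{1,\dots,n\}$, define recursively $w_p=ba^pb\prod_{q\lhd p}w_q$. Then $w_q\preceq w_p$ iff $q\trianglelefteq p$. So a pure $\Sigma_1$ sentence with $n$ variables is true iff it holds in some poset with at most $n$ elements.

## 3 Definability in $\Sigma_2$

The goal of this section is the following characterisation.

**Theorem 3.1 (Definability).** *A relation on $A^*$ is definable by a $\Sigma_2^b$ formula of the basic logic if and only if it is r.e.*

Bounded quantifiers range over finite sets, so every $\Sigma_2^b$ relation is r.e.

For the converse we encode computations in a single word. No spare letter is available, so we use long blocks of $a$'s as separators, an idea due to Quine [14]. The difficulty is that, without concatenation, we cannot directly say where a word stops and a separator starts. We therefore let a machine check this by counting, and we encode the runs of that machine.

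### 3.1 Expressing simple properties

Let $N\geq1$ be a parameter, called the *level*. An *$N$-constant* is an expression $ua^Nv$, where $u$ and $v$ are fixed words. We allow $N$-constants in formulae, and P4 below shows how to eliminate them.

**P1. "$x\in C^*$", for $C\subseteq A$, is quantifier-free:** use $\bigwedge_{c\notin C}c\not\preceq x$.

**P2. "$x\lessdot z$" is in $\Pi_1^b$:** use $x\prec z\land\forall y\preceq z\,(x\preceq y\Rightarrow y=x\lor y=z)$.

**P3. "Some word of $M$ occurs in $y$, and such words occur only as prefixes" is quantifier-free.** Here $M$ is a finite set of constants or $N$-constants, and we use
$$\mathrm{Beg}_M(y)\equiv\bigvee_{m\in M}m\preceq y\ \land\bigwedge_{m\in M,\ c\in A}cm\not\preceq y .$$
The mirror formula $\mathrm{End}_M(y)$ does the same for suffixes.

**P4. "$z=ua^Nv$" is in $\Sigma_2^b$, given a variable equal to $a^N$, for all large enough $N$.** Write $ua^Nv=u_0a^{N+k}v_0$, where $u_0$ does not end with $a$ and $v_0$ does not start with $a$. Let $L=|u_0v_0|+1$ and assume $N\geq L$.

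With P1 and P2 we require a chain of $k$ covers from $a^N$ to a word of $a^*$, followed by a chain of $|u_0v_0|$ covers ending in $z$. We also require $u_0a^L\preceq z$ and $a^Lv_0\preceq z$.

Then $z$ has a maximal block of $a$'s of length at least $N+k$, with fewer than $L$ letters outside it. Every occurrence of $a^L$ lies in this block. Hence $u_0$ immediately precedes the block and $v_0$ immediately follows it. The length of $z$ now forces $z=ua^Nv$.

Let $D$ be the set of nonempty words whose first and last letters are in $B$. An *entry* is a word $t\in D$ with $a^N\not\preceq t$, and its *frame* is $\langle t\rangle=a^Nta^N$. In a frame, a word of $a^NB$ occurs only as a prefix, and a word of $Ba^N$ only as a suffix.

The next properties concern entries, but they are expressed by formulae on the frames.

**P5. "$t$ starts with $w$", for $w\in B^+$, is quantifier-free:** use $a^Nw\preceq\langle t\rangle$. The same holds for "$t$ ends with $w$".

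**P6. "$t=c$", for $c\in B$, is in $\Pi_1^b$.** Say that $c\preceq\langle t\rangle$, that no word of $BB$ occurs in $\langle t\rangle$, and that no $y\preceq\langle t\rangle$ satisfies $\mathrm{Beg}_{Ba}(y)\land\mathrm{End}_{aB}(y)$. The last two conditions mean that $t$ has only one letter from $B$.

For entries $u$ and $v$, let $\lambda(u,v)$ be the length of the longest common prefix of $ua^N$ and $va^N$.

**P7. "$\lambda(u,v')\leq\lambda(u,v)+\delta$", for $\delta\in\{0,1\}$, is in $\Pi_1^b$.** Call a word *anchored* if it has a factor in $a^NB$. An anchored word is a factor of a frame iff it is a prefix of that frame. Hence the number of anchored $y\preceq\langle u\rangle$ with $y\preceq\langle v'\rangle$ and $y\not\preceq\langle v\rangle$ is
$$\max\bigl(0,\ \lambda(u,v')-\lambda(u,v)\bigr).$$
We say that there is no such $y$ when $\delta=0$, and that any two of them are equal when $\delta=1$.

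### 3.2 Encoding runs

A *machine* has $r\geq1$ registers and a finite directed graph of states, without loops or parallel edges. It has distinct initial and final states $q_0$ and $q_f$. No edge enters $q_0$ and no edge leaves $q_f$.

Each edge carries a *guard*. This is a $\Pi_1^b$ formula $\theta(U_1,\dots,U_r,U'_1,\dots,U'_r,\bar x)$, possibly with $N$-constants.

A *run at level $N$ on $\bar x$* is a sequence of configurations $(q,t_1,\dots,t_r)$, where the $t_i$ are entries. It follows a path from $q_0$ to $q_f$. At each step, the guard must hold of the frames of the old and the new entries. The initial entries are arbitrary.

**Lemma 3.2.** *For every machine one can construct a $\Pi_1^b$ formula $\rho(X,\bar x)$, with $N$-constants, such that for all $N\geq1$ the formula $\exists X\rho$ holds iff the machine has a run at level $N$ on $\bar x$.*

*Proof.* A *tag* is a pair $(q,i)$ with $0\leq i\leq r$. We identify tags with the numbers $0,\dots,K-1$. The tag graph has edges $(q,i-1)\to(q,i)$, and an edge $(q,r)\to(q',0)$ for each edge $q\to q'$ of the machine.

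The *markers* of a tag $\kappa$ are the words of $M_\kappa=Ba^{N+\kappa}B$. Put
$$\mathrm{Seg}_{\kappa,\mu}(y)\equiv\mathrm{Beg}_{M_\kappa}(y)\land\mathrm{End}_{M_\mu}(y),\qquad
\mathrm{Frame}(U)\equiv\mathrm{Beg}_{a^NB}(U)\land\mathrm{End}_{Ba^N}(U).$$

We write a run as
$$X=b\,a^{N+\kappa_1}s_1\,a^{N+\kappa_2}\cdots s_{\ell-1}\,a^{N+\kappa_\ell}\,b. \tag{1}$$
Each configuration $(q,t_1,\dots,t_r)$ contributes the tags $(q,0),\dots,(q,r)$, with $t_i$ placed between $(q,i-1)$ and $(q,i)$. The entry $b$ is placed between successive configurations.

The formula $\rho$ is the conjunction of three conditions.

**(a)** $\mathrm{Seg}_{(q_0,0),(q_f,r)}(X)$ holds, and $a^{N+K}\not\preceq X$.

**(b)** If $\kappa\neq\mu$ and $\kappa\to\mu$ is not an edge, then every $y\preceq X$ satisfying $\mathrm{Seg}_{\kappa,\mu}$ contains a marker of a third tag.

**(c)** For an edge $q\to q'$ with guard $\theta$, call $y$ a *window* if it satisfies $\mathrm{Seg}_{(q,0),(q',r)}$ and contains no marker of a third state. We require $\theta$ to hold for

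- all windows $y\preceq X$,
- all $v_i,v'_i\preceq y$ satisfying $\mathrm{Seg}_{(q,i-1),(q,i)}$ and $\mathrm{Seg}_{(q',i-1),(q',i)}$ respectively,
- all $U_i\preceq v_i$ and $U'_i\preceq v'_i$ satisfying $\mathrm{Frame}$.

Suppose that $X$ satisfies $\rho$. By (a), it has the form (1), where the $s_j$ are entries and the two outer letters may be any letters of $B$. By (b), consecutive tags are equal or joined by an edge.

After merging repetitions, the tags therefore form a path from $(q_0,0)$ to $(q_f,r)$. This path is a sequence of complete blocks $(q,0),\dots,(q,r)$. We read a configuration from each block by taking $t_i$ to be the entry between the last $(q,i-1)$ and the first $(q,i)$.

The windows for $q\to q'$ are exactly the factors running from the last $(q,0)$ of a block to the first $(q',r)$ of the next block. In such a window each $v_i$ has exactly one possible value, of the form $c\,a^{N+\kappa}t_i\,a^{N+\mu}c'$ with $c,c'\in B$. The only factor of this word satisfying $\mathrm{Frame}$ is $\langle t_i\rangle$. The same holds for $v'_i$.

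Thus (c) says precisely that consecutive configurations satisfy the guards, and we have a run. Conversely, the same description shows that the word (1) obtained from a run satisfies (a), (b) and (c). ∎

### 3.3 Building words

We now describe machines as nondeterministic programs. A step guesses new values for some registers, tests a guard, and copies the other registers. Intermediate states remove loops and parallel edges. One register is set to $b$ using P6 and never changes.

**Counters.** A *counter* is an entry over $\{a,b\}$ other than $b$. It starts with $ba^jb$ for a unique $j<N$, which is its *value*. Note that $\lambda(b,t)=j+1$. The value is zero iff $t$ starts with $bb$.

For counters $t$ and $t'$, the value of $t'$ is that of $t$ plus one iff
$$\lambda(b,t)\leq\lambda(b,t')\leq\lambda(b,t)+1\quad\text{and}\quad\lambda(t,t')\leq\lambda(t,b).$$
Indeed, the last inequality holds when the value increases by one. It fails when both values equal $j$, because both words then start with $ba^jb$.

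By P7, machines therefore have counters with increment, decrement and zero test, ranging over $0,\dots,N-1$.

The next lemma is the central step. It turns the upper bounds of P7 into a lower bound.

**Lemma 3.3.** *For $h\in\{0,1\}$ there is a subroutine that, at every level and for entries $u,v$, can terminate iff $\lambda(u,v)\geq|u|-h$.*

*Proof.* Copy $v$ into a scratch register $w$. A *move* replaces $w$ by any entry $w'$ with $\lambda(u,w')\leq\lambda(u,w)+1$.

The subroutine makes $h+1$ moves and sets a scratch counter to zero. It then makes any number of further moves, incrementing the counter each time. Finally it tests $w=u$.

At most $N+h$ moves are made, and $\lambda(u,u)=|u|+N$. So termination implies $\lambda(u,v)\geq|u|-h$.

Conversely, assume this inequality. For $0\leq i<N$, the word $ua^ib$ is an entry and $\lambda(u,ua^ib)=|u|+i$. The subroutine can move through $ua^ib$ for $i=1-h,\dots,N-1$, and then to $u$. This takes exactly $N+h$ moves. ∎

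**Lemma 3.4.** *There is a subroutine that replaces an entry $p$ by $pa^jc$, where $c\in B$ is fixed and $j$ is the value of a counter.*

*Proof.* Call an entry $t$ a *child* of $p$ if $t\in pa^*B$. This holds iff
$$t\neq p,\qquad\lambda(p,t)\geq|p|,\qquad\lambda(t,p)\geq|t|-1 .$$
The conditions are clearly necessary. Conversely, $p$ ends with a letter of $B$, so the first two make $p$ a proper prefix of $t$. The third makes $t^-$ a prefix of $pa^N$. Hence Lemma 3.3 lets a machine check that $t$ is a child of $p$.

Guess a child $t$ of $p$ that ends with a word of $Bc$. Necessarily $t=pc$. Then, $j$ times, replace $t$ by a child $t'\neq t$ of $p$ that ends with $c$ and satisfies
$$\lambda(p,t)\leq\lambda(p,t')\leq\lambda(p,t)+1 .$$
Since $\lambda(p,pa^ic)=|p|+i$, each replacement inserts exactly one $a$. Finally copy $t$ into $p$. ∎

**Lemma 3.5.** *For every r.e. relation $R\subseteq D^k$ there is a machine with the following properties.*

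1. *At every level, every run ends with a tuple of $R$ in the first $k$ registers.*
2. *Every tuple of $R$ is obtained in this way at all large enough levels.*

*Proof.* By the universality of counter machines [11], some nondeterministic counter program outputs exactly the tuples of $R$. It guesses the numerical code of a tuple, runs a semi-decision procedure for $R$, and decodes the tuple. It writes each word as a letter of $B$ followed by blocks $a^jc$ with $c\in B$.

We simulate this program using the counters above, P6 and Lemma 3.4. Every run of the machine gives a halting computation of the program. Conversely, a halting computation can be simulated as soon as $N$ exceeds all its counter values. ∎

### 3.4 Removing the frames

It remains to connect the registers with the free variables.

**Lemma 3.6.** *Every r.e. relation $R\subseteq D^k$ is definable in $\Sigma_2^b$.*

*Proof.* If $t\in D$ is not a single letter, write $t=pa^jc=c'a^is$ with $p,s\in D$ and $c,c'\in B$. If $t$ is a letter, put $p=s=t$. By Lemma 3.5, a machine can output the tuples of $R$ with each component $t$ accompanied by its $p$ and $s$.

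Suppose that $t$ is not a letter, and consider an occurrence of a factor in $\langle t\rangle$. If it misses the last letter of $t$, the factor occurs in $\langle p\rangle$. If it misses the first letter of $t$, the factor occurs in $\langle s\rangle$. Otherwise the factor lies in $a^*ta^*$, and has more letters from $B$ than either $\langle p\rangle$ or $\langle s\rangle$.

So $t$ is the least factor of $\langle t\rangle$ occurring in neither of these two frames. Therefore $x=t$ is equivalent to
$$x\preceq\langle t\rangle\ \land\ x\not\preceq\langle p\rangle\ \land\ x\not\preceq\langle s\rangle\ \land\ \forall y\prec x\,\bigl(y\preceq\langle p\rangle\lor y\preceq\langle s\rangle\bigr).$$
This formula is false when $t$ is a letter. Its disjunction with $\bigvee_{c\in B}(t=c\land x=c)$ is thus a guard expressing $x=t$ in all cases.

Add a last step to the machine that tests this guard for each free variable and its register. If $\bar x\notin R$, there is no run at any level. If $\bar x\in R$, there is a run at every large level.

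Now apply Lemma 3.2. Existentially quantify a word $a^N\in a^*$, long enough for P4, and eliminate the finitely many $N$-constants. ∎

*Proof of Theorem 3.1.* Consider the $\Sigma_2^b$ formula
$$\mathrm{Mid}(x,t)\equiv\exists p,s\,\bigl(x\lessdot p\lessdot t\ \land\ x\lessdot s\lessdot t\ \land\ \forall y\prec t\,(y\preceq p\lor y\preceq s)\bigr).$$
For $t=bwb$, it says that $x$ is a lower cover of both $bw$ and $wb$.

The word $w$ is a solution. Any other solution equals both $(bw)^-$ and ${}^-(wb)$, with $w$ nonempty. It is therefore unique, and it starts and ends with $b$.

Let $e(w)$ be this other solution if it exists, and $bwb$ otherwise. Then $e\colon A^*\to D$ is computable, and
$$x=w\iff\mathrm{Mid}(x,bwb)\land x\neq e(w).$$

Given an r.e. relation $R\subseteq(A^*)^k$, the set
$$R'=\{(bw_1b,e(w_1),\dots,bw_kb,e(w_k)):\bar w\in R\}$$
is an r.e. subset of $D^{2k}$. By Lemma 3.6, $R$ is defined by the $\Sigma_2^b$ formula
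$$\exists t_1,e_1,\dots,t_k,e_k\ \Bigl(R'(t_1,e_1,\dots,t_k,e_k)\land\bigwedge_i\bigl(\mathrm{Mid}(x_i,t_i)\land x_i\neq e_i\bigr)\Bigr).\qquad∎$$

## 4 Undecidability for the pure logic

**Theorem 4.1 (Pure logic).** *A relation is definable by a pure $\Sigma_2^b$ formula if and only if it is r.e. and invariant. Moreover, the pure $\Sigma_2$ theory of $(A^*,\preceq)$ is undecidable.*

As is done for subsequences in [5, 8], we replace constants by variables that are determined up to symmetry. We need the following finite version of the description of automorphisms in [7].

**Lemma 4.2 (See appendix).** *Let $L\geq2$. Every automorphism of the poset of words of length at most $L+1$ agrees with an element of $G$ on the words of length at most $L$.*

*Proof of Theorem 4.1.* Let $\phi$ be a basic formula whose constants have length at most $L$, where $L\geq2$. Take a variable $x_w$ for each word $w$ with $|w|\leq L+1$, and put
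$$\gamma\equiv\bigwedge_{u\preceq v}x_u\preceq x_v\ \land\bigwedge_{u\not\preceq v}x_u\not\preceq x_v\ \land\ \bigwedge_w\forall y\preceq x_w\bigvee_{u\preceq w}y=x_u .$$
For each $\sigma\in G$, the valuation $x_w=\sigma(w)$ satisfies $\gamma$.

Conversely, under $\gamma$ the map $w\mapsto x_w$ is an order embedding that sends $\mathrm{Fac}(w)$ onto $\mathrm{Fac}(x_w)$. It preserves length, which is height in the ordering. Being injective, it permutes the words of length at most $L+1$, so Lemma 4.2 applies.

Let $\phi^\circ$ be the pure formula $\exists(x_w)_w\,(\gamma\land\phi')$, where $\phi'$ is $\phi$ with each constant $w$ replaced by $x_w$. If $\phi$ defines $R$, then $\phi^\circ$ defines $\bigcup_{\sigma\in G}\sigma(R)$. Together with Theorem 3.1 and the invariance of pure formulae, this proves the first claim.

When $\phi$ is a sentence, $\phi^\circ$ is equivalent to it. Let $\psi(x)\in\Sigma_2^b$ define an undecidable r.e. language. The map $w\mapsto(\exists x\,(x=w\land\psi(x)))^\circ$ reduces that language to the pure $\Sigma_2$ theory. ∎

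**Corollary 4.3.** *For $n\geq1$, every relation at level $\Sigma^0_n$ of the arithmetical hierarchy is definable in $\Sigma_{n+1}$. If it is invariant, no constants are needed.*

*Proof.* Write the relation as $n-1$ alternating quantifiers followed by an r.e. relation if $n$ is odd, or by a co-r.e. relation if $n$ is even. Apply Theorem 3.1 and, in the invariant case, the translation $\phi\mapsto\phi^\circ$. ∎

## 5 Undecidability for smaller fragments

**Theorem 5.1.** *Truth in $(A^*,\preceq)$ is undecidable for*

1. *pure sentences with quantifier prefix $\exists^*\forall\forall$;*
2. *basic sentences in $\Sigma_2\cap\mathsf{FO}^3$.*

Both proofs reduce from the halting problem for two-counter machines started with zero counters [11].

### 5.1 Two universal quantifiers

A conjunction of $\forall\forall$ formulae is equivalent to a single one, and each conjunct of $\gamma$ has at most one quantifier. So the translation $\phi\mapsto\phi^\circ$ preserves the prefix $\exists^*\forall\forall$, and we may use constants.

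A *table* is a word $X\in\{a,b\}^*$ satisfying $\mathrm{Beg}_{\{aabaa\}}(X)\land\mathrm{End}_{\{bbabb\}}(X)$. Its *points* are the pairs $(n,m)$ with $n,m\geq2$ and $ab^na^mb\preceq X$. Every finite set $S$ of such pairs is the set of points of a table, namely
$$aabaab\cdot\prod_{(n,m)\in S}ab^na^mb\cdot abbabb .$$

Let $f_X(n)$ be the largest $m$ such that $(n,m)$ is a point. Let $g_X(m)$ be the largest $n$ such that $(n,m)$ is a point. Both take the value $1$ when there is no such point. Put $\operatorname{dom}X=\{n:f_X(n)\geq2\}$.

A table starts with $a$ and ends with $b$. Hence, for $n,m\geq2$,
$$ab^na^m\preceq X\iff m\leq f_X(n),\qquad b^na^mb\preceq X\iff n\leq g_X(m).$$

Within $\{a,b\}^*$, the following sets of words, with $n,m\geq2$, have quantifier-free definitions.

- The *row words* $ab^na^m$ are defined by $\mathrm{Beg}_{\{ab\}}(y)\land bbaa\preceq y$.
- The *column words* $b^na^mb$ are defined by $\mathrm{End}_{\{ab\}}(y)\land bbaa\preceq y$.
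- The words $ab^na^mb$ are defined by $\mathrm{Beg}_{\{abb\}}(y)\land\mathrm{End}_{\{aab\}}(y)\land aba\not\preceq y\land bab\not\preceq y$.

One universal quantifier therefore expresses $f_X\leq f_Y$, $g_X\leq g_Y$, $f_X=\max(f_Y,f_Z)$, and that two tables have no common point. By restricting to row words that avoid $aaa$, it also expresses Boolean relations between domains.

Two universal quantifiers express $f_Y\leq f_X+1$: there are no row words $y\prec z$ that both occur in $Y$ and neither of which occurs in $X$. Column words give $g_Y\leq g_X+1$ in the same way.

Suppose that $X$ and $Y$ have the same domain. If $f_X\leq f_Y$ and there is no common point, then $f_X<f_Y$ on the domain. The converse holds when the two point sets are graphs of functions. Adding $f_Y\leq f_X+1$ enforces $f_Y=f_X+1$ on the domain. With intermediate tables we can enforce $f_Y=f_X+k$ on the domain, for any fixed integer $k$.

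We also need to shift the argument. Let $\mathrm{Next}(X,Y)$ say that $X$ and $Y$ have no common point, that $f_Y\leq f_X$, and that $g_Y\leq g_X\leq g_Y+1$.

**Lemma 5.2.** *If $\mathrm{Next}(X,Y)$ holds and $\operatorname{dom}X\neq\emptyset$, then $\operatorname{dom}X$ is an interval $[2,T]$ and $f_Y(n)=f_X(n+1)$ for all $n\geq2$. Conversely, for any strictly decreasing $f\colon[2,T]\to\{2,3,\dots\}$, $\mathrm{Next}$ holds of tables whose point sets are the graphs of $f$ and of $n\mapsto f(n+1)$ on $[2,T-1]$.*

*Proof.* The converse is immediate from the definitions. For the first claim, let $T=\max\operatorname{dom}X$ and $F_X(n)=\max_{n'\geq n}f_X(n')$. Define $F_Y$ likewise.

Since there is no common point, $g_X(m)=g_Y(m)+1$ unless both are $1$. For $n,m\geq2$, we have $F_X(n)\geq m$ iff $g_X(m')\geq n$ for some $m'\geq m$, and similarly for $Y$. It follows that $F_Y(n)=F_X(n+1)$ for all $n\geq2$.

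Likewise $f_Y(n)<f_X(n)$ unless both are $1$, so $F_Y(n)<F_X(n)$ for $2\leq n\leq T$. Thus $F_X$ decreases strictly until it reaches $1$, and so does $F_Y$. This gives $F_X=f_X$ and $F_Y=f_Y$. ∎

*Proof of Theorem 5.1(1).* Take a two-counter machine with states $0,\dots,s-1$ and initial state $0$, and let $d=s+1$.

We existentially quantify tables $X_i,Y_i$ for $0\leq i\leq3$. We require $\mathrm{Next}(X_i,Y_i)$, and that all the $X_i$ have the same domain. Write $f_i=f_{X_i}$ and $f'_i=f_{Y_i}$. Row $n$ represents the configuration with counters $f_1(n)-f_0(n)$ and $f_2(n)-f_0(n)$, and with state $f_3(n)-f_0(n)$.

A *case* is a conjunction of conditions on one row. Each branch of an instruction, going from $q$ to $q'$ and adding $\delta_i$ to counter $i$, gives the case
$$f_3=f_0+q,\qquad f'_0=f_0-d,\qquad f'_3=f'_0+q',\qquad f'_i=f_i-d+\delta_i\quad(i=1,2).$$
If the branch tests counter $i$, we add $f_i=f_0$ or $f_i>f_0$ accordingly. The halting state $q$ gives the case $f_3=f_0+q$. There is also an initial case, $f_1=f_2=f_3=f_0$.

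For each case $\tau$ we quantify a table and call its domain $E_\tau$. For each function $h$ occurring in $\tau$, we quantify tables $Z$ and $Z'$ with disjoint domains such that
$$h=\max(f_Z,f_{Z'})\qquad\text{and}\qquad\operatorname{dom}Z=E_\tau .$$
Then $f_Z$ agrees with $h$ on $E_\tau$, and $h\geq2$ there. We impose the conditions of $\tau$ on these restrictions, as explained above.

Finally, we require that $2\in E_\tau$ for the initial case, which means that $abbaa$ occurs in its table. We also require that $\operatorname{dom}X_0$ is the union of the sets $E_\tau$ for the other cases.

Suppose that this $\exists^*\forall\forall$ sentence is true. By Lemma 5.2, the rows are $2,\dots,T$ and $f'_i(n)=f_i(n+1)$. Row $2$ is the initial configuration, and a row satisfying an instruction case is followed by its successor. Row $T$ satisfies no instruction case, since $f'_0(T)=1$. So the machine halts.

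Conversely, given a halting computation on rows $2,\dots,T$, put $f_0(n)=d(T-n)+2$. All four functions $f_i$ are then strictly decreasing and at least $2$. We satisfy the sentence by choosing every table to be a graph. ∎

### 5.2 Three variables

*Proof of Theorem 5.1(2).* We use Lemma 3.2 with $N=1$ and add the condition $X\in\{a,b\}^*$. The $N$-constants are now ordinary constants. The frames are the words $ab^{j+1}a$, and we let this frame represent the number $j$.

A two-counter machine translates into a machine whose guards are conjunctions of conditions on at most two frames. These conditions are $U=aba$, $U\neq aba$, $U=U'$, and "$U'$ has one more $b$ than $U$". The last one is expressed by
$$U\neq U'\ \land\ \forall z\preceq U\,(z\in b^*\Rightarrow z\preceq U')\ \land\ \forall z\preceq U'\,\bigl(z\in b^*\Rightarrow\forall z'\prec z\ (z'\preceq U)\bigr).$$
It needs three variable names, since $z'$ can reuse the name of $U'$.

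The only existential variable is $X$, and conditions (a) and (b) of Lemma 3.2 use two names. Condition (c) can be imposed separately for each conjunct $\theta(U,U')$ of a guard. The quantifiers are then nested as
$$\forall y\preceq X\quad\forall v\preceq y\quad\forall v'\preceq y\quad\forall U\preceq v\quad\forall U'\preceq v',$$
each followed by a quantifier-free premise about its own variable.

Let $v'$ reuse the name of $X$, let $U$ reuse that of $y$, and let $U'$ reuse that of $v$. The name of $v'$ is then available for $z$. ∎

## 6 Decidability for the $\mathsf{FO}^2$ fragment

We use the quantifier elimination scheme of Karandikar and Schnoebelen [5], who credit its outline to Kuske. For subsequences, the scheme rests on the rationality of the incomparability relation. For factors we use a different argument: an infinite regular language is comparable with only very few words.

Write $x\perp y$ when neither word is a factor of the other.

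**Lemma 6.1.** *If $L$ is regular, then $\{x:\exists y\in L,\ x\perp y\}$ is effectively regular.*

*Proof.* We compute the complement $C$, the set of words comparable with every word of $L$. If $L$ is finite, then $C=\bigcap_{y\in L}(A^*yA^*\cup\mathrm{Fac}(y))$.

Otherwise, find words $u,v,w$ with $v$ nonempty and $uv^*w\subseteq L$. Let $H=\mathrm{Fac}(uv^*w)$. Each $x\in C$ is a factor of $uv^nw$ for large $n$, so $C\subseteq H$.

Suppose first that there is some $y\in L\setminus H$. Since $H$ is closed under factors, $y$ is not a factor of any $x\in C$. Hence $C\subseteq\mathrm{Fac}(y)$. For each of these finitely many candidates $x$, we test whether $L\subseteq A^*xA^*\cup\mathrm{Fac}(x)$.

Suppose now that $L\subseteq H$. We reduce to Presburger arithmetic, as Kuske and Zetzsche [9] do for bounded languages. The set $H$ is the union of $\mathrm{Fac}(\{u,v,w\})$ and the languages $pv^*s$, where $p$ is a suffix of $u$ or $v$, and $s$ is a prefix of $v$ or $w$. So $H=H_1\cup\dots\cup H_k$, where each $H_i$ is regular and has at most one word of each length.

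The relation $\preceq$ is rational, and rational relations are effectively closed under restriction to regular sets [2]. By Parikh's theorem [12], the sets
$$\{(|x|,|y|):x\in H_i,\ y\in H_j\cap L,\ x\preceq y\}$$
are effectively semilinear. So are the corresponding sets for $y\preceq x$, and the sets of lengths of $H_i$ and $H_j\cap L$.

Within each $H_i$, a word is determined by its length. The set of lengths of $C\cap H_i$ is therefore Presburger definable, hence effectively ultimately periodic [3]. Thus $C\cap H_i$ is effectively regular. ∎

**Theorem 6.2.** *Every $\mathsf{FO}^2$ formula of the extended logic with at most one free variable defines an effectively regular language. In particular, the $\mathsf{FO}^2$ theory is decidable.*

*Proof.* We use induction on the formula. Atoms and Boolean connectives are immediate, so consider $\exists y\,\psi(x,y)$.

By induction, the quantified subformulae of $\psi$ can be replaced by regular predicates. The relations $=$, $\prec$, $\succ$ and $\perp$ partition $A^*\times A^*$. So $\psi$ is equivalent to a finite disjunction of formulae
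$$x\in L_1\ \land\ y\in L_2\ \land\ x\mathrel{R}y,$$
where $L_1,L_2$ are regular and $R$ is one of these four relations.

It remains to compute $\{x:\exists y\in L_2,\ x\mathrel{R}y\}$. For $=$ it is $L_2$. For $\prec$ it is the regular set of proper factors of words of $L_2$. For $\succ$ it is $A^+L_2A^*\cup A^*L_2A^+$. For $\perp$ it is given by Lemma 6.1. ∎

## 7 Concluding remarks

For the pure logic of factors, undecidability starts at the first quantifier alternation, over any finite alphabet with at least two letters. At that level the logic already defines all invariant r.e. relations. With constants, the boundary in terms of variables lies between two and three.

Several finer questions are not settled here. We do not know whether the prefix class $\exists^*\forall$ is decidable, nor whether Theorem 5.1(2) holds without constants. Our exact characterisation concerns bounded universal quantifiers, and we have proved only one inclusion for unrestricted $\Sigma_2$ formulae. Finally, we have not determined the complexity of the two-variable theory.

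## References

1. P. Baumann, M. Ganardi, R. S. Thinniyam, G. Zetzsche. Existential definability over the subword ordering. *Logical Methods in Computer Science* 19(4), 2023.
2. J. Berstel. *Transductions and Context-Free Languages*. Teubner, 1979.
3. S. Ginsburg, E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.
4. S. Halfon, Ph. Schnoebelen, G. Zetzsche. Decidability, complexity, and expressiveness of first-order logic over the subword ordering. *LICS*, 2017.
5. P. Karandikar, Ph. Schnoebelen. Decidability in the logic of subsequences and supersequences. *FSTTCS*, 2015.
6. L. Kristiansen, J. Murwanashyaka. Notes on fragments of first-order concatenation theory. arXiv:1804.06367, 2018.
7. O. V. Kudinov, V. L. Selivanov. Definability in the infix order on words. *DLT*, 2009.
8. D. Kuske. Theories of orders on the set of words. *RAIRO Theor. Inform. Appl.* 40(1):53–74, 2006.
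9. D. Kuske, G. Zetzsche. Languages ordered by the subword order. *FoSSaCS*, 2019.
10. J. Michaliszyn. Undecidability of reachability for constraint automata on words. arXiv:2610.15875, 2026.
11. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
12. R. Parikh. On context-free languages. *J. ACM* 13(4), 1966.

<!-- -->

14. W. V. Quine. Concatenation as a basis for arithmetic. *J. Symbolic Logic* 11(4), 1946.

## A Proof of Lemma 4.2

Let $f$ be the automorphism. It preserves lengths and lower covers. After composing with a letter permutation, we may assume that it fixes all letters. Then $f(cc)=cc$, and for $c\neq d$ it either fixes or exchanges $cd$ and $dc$.

Let $c,d,e$ be distinct letters. The two lower covers of $f(cde)$ use the letters $\{c,d\}$ and $\{d,e\}$, so $f(cde)$ is $cde$ or $edc$. Hence $f$ fixes $cd$ iff it fixes $de$. It follows that $f$ fixes all words of length $2$ or reverses all of them. After composing with the mirror map if necessary, we may assume that it fixes them.

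Suppose that $f$ fixes all words of length at most $n$, where $2\leq n<L$. Let $|w|=n+1$, put $w'=f(w)$, and assume $w'\neq w$.

The words $w$ and $w'$ have the same lower covers. Since they differ, we must have $w'^-={}^-w$ and ${}^-w'=w^-$. Therefore $w=cdc\cdots$ and $w'=dcd\cdots$ are alternating words, with $c\neq d$. In particular, $f$ fixes every non-alternating word of length $n+1$, including $p=cw^-$.

The word $cw$ has length at most $L+1$, and its lower covers are $p$ and $w$. So $f(cw)$ has lower covers $p$ and $w'$. This requires ${}^-p=w'^-$ or ${}^-w'=p^-$.

The first equality fails because its sides start with $c$ and $d$. The second fails because its sides start with $cd$ and $cc$. Hence $f(w)=w$, which completes the induction. ∎
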